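# Superexponential and instantaneous shortcuts to quantum synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven quantum van der Pol oscillator approaches its synchronized state exponentially, and the known shortcut speeds this up by matching a few moments. We construct shortcuts for the full density matrix, using only the linear driving and no semiclassical approximation or truncation. First, for almost all parameters, an arbitrarily weak modulation of the driving makes the trace distance to the synchronized state decay faster than any exponential. Second, a single random kick turns a coherent state exactly into the synchronized state if and only if the driving amplitude does not exceed an explicit threshold. Third, we prove a speed limit that no amplitude can overcome. It applies to deterministic drivings for all parameters, and to random drivings precisely above the threshold.

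---

A self-sustained oscillator can lock its phase to an external signal [1]. The standard quantum model of this effect is the van der Pol oscillator, a bosonic mode with one-photon gain and two-photon loss [2,3]. It has been realized experimentally [4] and underlies much of the work on quantum synchronization [5]. In the frame of the driving, the synchronized state is the stationary solution of a master equation, which a constant driving approaches at a rate set by the slowest relaxation mode.

Impens and Guéry-Odelin asked whether a shaped driving can do better [6]. They reached the classical limit cycle in finite time. In the quantum case they steered the mean position and the third-order moments, and observed numerically a smaller trace distance to the target. Their protocol carries no error bound, and after the pulse the remaining error relaxes with the ordinary decay rates. They left open the possibility of perfect synchronization, and the existence of a speed limit in the presence of the nonlinearity.

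The classical problem has since been treated by optimal control [7]. For open quantum systems, relaxation can be accelerated by removing the slowest mode from the initial state [8], or several modes at once [9]. These methods give a larger but finite rate, and in general need unitaries that a linear driving does not provide. A favorable initial state also speeds up the synchronization of coupled quantum van der Pol oscillators [10]. To our knowledge, the two quantum questions of Ref. [6] have remained open.

We proceed in three steps, with the model and the control field of Ref. [6]. We first show that a deterministic driving can beat every exponential rate. We then show that a random driving achieves perfect synchronization in an explicit range of parameters. Finally, we determine exactly when a speed limit exists. The longer derivations are in Appendices A–D.

*Driven quantum van der Pol oscillator* – In the rotating frame, with $n=a^\dagger a$ and $\mathcal D[O]\rho=2O\rho O^\dagger-\{O^\dagger O,\rho\}$, the master equation is

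$$
\dot\rho=-i\Delta[n,\rho]+[fa^\dagger-f^*a,\rho]+\kappa_1\mathcal D[a^\dagger]\rho+\kappa_2\mathcal D[a^2]\rho . \tag{1}
$$

Here $\kappa_1,\kappa_2>0$, and $f=-(\epsilon_2+i\epsilon_1)/2$ in the notation of Ref. [6]. We write $\mathcal L$ for the generator at a constant driving $f_0$, taken real by a choice of phase. The target $\rho_\infty$ is its unique stationary state (Appendix A), and errors are measured by $T(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$.

A *deterministic driving* is a piecewise $C^1$ function $f(t)$, possibly with finitely many kicks. A kick $\beta\,\delta(t-t_0)$ applies the displacement $W(\beta)=e^{\beta a^\dagger-\beta^*a}$. A *random driving* is drawn in each run from a prescribed distribution, and the density matrix is the average over the draws. Neither involves a measurement. Initial states are assumed to have exponentially decaying Fock matrix elements, which covers Gaussian, Fock and cat states.

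We will use the frame that follows a solution of

$$
\dot\alpha=f+(\kappa_1-i\Delta-2\kappa_2|\alpha|^2)\alpha . \tag{2}
$$

By the identity $\mathcal D[O+c]\rho=\mathcal D[O]\rho+[c^*O-cO^\dagger,\rho]$, the state $\tilde\rho=W^\dagger(\alpha)\rho W(\alpha)$ obeys exactly

$$
\dot{\tilde\rho}=-i\Delta[n,\tilde\rho]+\kappa_1\mathcal D[a^\dagger]\tilde\rho+\kappa_2\mathcal D[2\alpha a+a^2]\tilde\rho+\kappa_2[\alpha^{*2}a^2-\alpha^2a^{\dagger2},\tilde\rho]. \tag{3}
$$

A kick shifts $\alpha$ and leaves $\tilde\rho$ unchanged.

*Superexponential synchronization with a weak modulation* – Our first result holds in both the weakly and the strongly nonlinear regimes.

**Result 1.** *For every $\kappa_2$ and Lebesgue-almost every $(\kappa_1,\Delta,f_0)$, the following holds. Given an initial state and $\eta>0$, there is a deterministic real driving $f(t)=f_0+u(t)$, with $|u(t)|\le\eta$ and $u(t)\to0$, such that*

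$$
\lim_{t\to\infty}\frac1t\ln T(\rho(t),\rho_\infty)=-\infty . \tag{4}
$$

The time needed to reach an accuracy $\varepsilon$ is thus $o(\ln(1/\varepsilon))$, instead of being proportional to $\ln(1/\varepsilon)$.

To construct the driving, set $Y=\rho-\rho_\infty$ and $\mathcal BY=[a^\dagger-a,Y]$. Then

$$
\dot Y=\mathcal LY+u\,\mathcal B\rho_\infty+u\,\mathcal BY . \tag{5}
$$

Let $\Pi$ be the spectral projection on the finitely many traceless modes of $\mathcal L$ with $\operatorname{Re}\lambda>-R$. Appendix B proves that, for almost all parameters, there are arbitrarily large $R$ for which

$$
\operatorname{span}\{\mathcal L^k\Pi\mathcal B\rho_\infty:\ k\ge0\}=\operatorname{ran}\Pi . \tag{6}
$$

One real modulation therefore controls all the slow modes. The reason is that all the relaxation eigenvalues are branches of a single analytic function of the parameters, so it suffices to check the coupling to one of them.

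The passage from Eq. (6) to fast decay follows the classical method for stabilizing parabolic equations [11]; see Ref. [12] for a recent generic result on the heat equation. Fix $\Lambda>0$ and take $R>\Lambda$. We work in the real space of traceless Hermitian operators. By Eq. (6) and the pole-placement theorem [11], there is a real linear form $\ell$ such that the choice $u=\ell(\Pi Y)$ moves all the slow eigenvalues to $\operatorname{Re}\lambda<-R$. The linear part of Eq. (5) is then block triangular, so its other eigenvalues are unchanged.

The remaining term $\ell(\Pi Y)\mathcal BY$ is quadratic. The theorem on stability by linearization, stated in Appendix A with its norm $\|\cdot\|_*$, gives constants $r_\Lambda,K_\Lambda>0$ such that

$$
\|Y(t)\|_*\le K_\Lambda e^{-\Lambda(t-t_0)}\|Y(t_0)\|_*\quad\text{whenever}\quad\|Y(t_0)\|_*\le r_\Lambda . \tag{7}
$$

We now raise the rate in stages. Keep $u=0$ until $t_1$, and on $[t_k,t_{k+1})$ use the law with $\Lambda=k+1$. Choose $t_k\ge t_{k-1}+1$ so large that

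$$
K_{k+1}\|Y(t_k)\|_*\le\eta_k\,e^{-(k-1)t_k},
$$

where $\eta_k\le1$ is small enough that Eq. (7) applies and $|u|\le\eta/k$ during stage $k$. This is possible for $k=1$ because $Y\to0$ under the constant driving. It is possible for $k\ge2$ because the preceding stage decays at rate $k$. During stage $k$ we then have $\|Y(t)\|_*\le e^{-(k-1)t}$, which proves Eq. (4). The function $u(t)$ is computed in advance from Eq. (5) and the initial state, so the protocol is open-loop.

*Instantaneous synchronization with a random pulse* – Define

$$
r_c=\sqrt{\kappa_1/\kappa_2},\qquad f_c=(\kappa_1-\kappa_2)\,r_c . \tag{8}
$$

**Result 2.** *The synchronized state is a mixture of coherent states,*

$$
\rho_\infty=\int|\beta\rangle\langle\beta|\,d\mu(\beta)\quad\text{with }\mu\text{ a probability measure}, \tag{9}
$$

*if and only if $|f_0|\le f_c$, whatever the detuning. In that case $\mu$ is supported in $|\beta|\le r_c$, and:*

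*(i) From a coherent state $|\alpha_0\rangle$, one kick $\beta-\alpha_0$, with $\beta$ drawn from $\mu$, synchronizes exactly.*

*(ii) From the same state, for every $\tau>0$, a bounded random pulse of duration $\tau$ followed by $f_0$ gives*

$$
T(\rho(t),\rho_\infty)\le\Big[2\kappa_1+\sqrt2\,\max(\kappa_1,\kappa_2|\alpha_0|^2)\Big]\tau\qquad(t\ge\tau). \tag{10}
$$

*(iii) There is a sequence of random drivings, independent of the initial state, whose durations and final errors tend to zero for every initial state.*

The undriven stationary state is known in closed form [13]. The driven oscillator has been studied in the complex $P$ representation [14], which is not a probability distribution, and semiclassically in the Glauber $P$ representation [15]. Our protocol needs the exact positivity threshold, which Appendix C derives. There $\mu$ is identified as the stationary measure of an explicit diffusion operator on the disc $|\beta|\le r_c$.

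Statement (i) follows at once from Eq. (9). For (ii), draw $\beta$ from $\mu$, take $\alpha(t)=\alpha_0+(\beta-\alpha_0)t/\tau$, and read $f(t)$ from Eq. (2). This is the inverse engineering of Ref. [6], now with a random endpoint. The state $\tilde\rho$ starts in the vacuum, on which the generator (3) gives

$$
2\kappa_1\big(|1\rangle\langle1|-|0\rangle\langle0|\big)-\sqrt2\,\kappa_2\big(\alpha^2|2\rangle\langle0|+\text{h.c.}\big).
$$

This operator has trace norm at most $4\kappa_1+2\sqrt2\kappa_2|\alpha|^2$, and $|\alpha|\le\max(r_c,|\alpha_0|)$. The evolution contracts the trace norm, so Duhamel's formula bounds $T(\tilde\rho(\tau),|0\rangle\langle0|)$ by the right side of Eq. (10). Neither averaging over $\beta$ nor the later evolution under $f_0$ increases the distance, which proves (ii). Statement (iii) is proved in Appendix D.

The weakly nonlinear example of Ref. [6] has $\kappa_1=1$, $\kappa_2=0.05$, $|f_0|=1/2$ and $|\alpha_0|^2=2$. It lies well below the threshold $f_c\simeq4.25$. Equation (10) guarantees a 1% error at $\tau=2.9\times10^{-3}$, whereas the best protocol reported there reaches 1% at $t\simeq11.9$. Our pulse is much stronger, with $|f|$ up to about $2\times10^3$. Strength alone, however, cannot make the synchronization time vanish, as we now show.

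*Speed limit at unbounded amplitude* – Start from a coherent state. Let $\tau_{\rm det}$ be the infimum of the times $\tau$ at which deterministic drivings can make $T(\rho(\tau),\rho_\infty)$ arbitrarily small. Define $\tau_{\rm ran}$ likewise for random drivings. No bound is imposed on the amplitude.

**Result 3.** *For all parameters,*

$$
\tau_{\rm det}>0,\qquad\text{and}\qquad\tau_{\rm ran}=0\iff|f_0|\le f_c . \tag{11}
$$

*Moreover, with $V_\infty=\langle n\rangle_\infty-|\langle a\rangle_\infty|^2$ and $c=1+\kappa_2/(2\kappa_1)$,*

$$
\tau_{\rm det}\ge\frac1{2\kappa_1}\ln\frac{V_\infty+c}{5/6+c}. \tag{12}
$$

The mechanism can be read from Eq. (3). A large excursion enhances the non-Gaussian terms by a factor $|\alpha|$, but it also creates a linear damping of order $|\alpha|^2$ that erases their effect. Appendix D shows that the characteristic function stays within $O(\sqrt t)$ of a Gaussian one, uniformly over all drivings, and deduces Result 3.

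For the weakly nonlinear example, the values quoted in Ref. [6] give $V_\infty\approx10$, and Eq. (12) gives $\tau_{\rm det}\gtrsim0.9$. This is consistent with the poorer performance seen there for $\tau\le1$. In the strongly nonlinear example, the performance was found to depend little on the pulse duration. There $f_c<0$, so Eq. (11) shows that the error left by short pulses is bounded away from zero, even with random drivings.

In summary, the linear driving alone gives superexponential synchronization for almost all parameters, and its randomization gives instantaneous synchronization exactly when $|f_0|\le f_c$. Result 1 is asymptotic: it assumes a known model and initial state, and we have not estimated the switching times or located the exceptional parameters. The positivity in Eq. (11) comes from a compactness argument, and only Eq. (12) is explicit. Whether $\tau_{\rm det}$ is finite remains open.

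## APPENDIX A: PROPERTIES OF THE MASTER EQUATION

In Appendices A and B we set $\kappa_2=1$. For $0<q<1$, let $\mathcal H_q$ be the Hilbert space with orthonormal basis $q^{j+k}|j\rangle\langle k|$, and let $\mathcal E$ be its traceless subspace. Its norm dominates the trace norm, up to a constant. Every initial state considered lies in some $\mathcal H_q$, and a kick maps $\mathcal H_q$ into $\mathcal H_{q'}$ for $q'>q$.

With $\zeta=i\Delta$ and $p=(\kappa_1,\zeta,f_0)$, which we allow to range over $\mathbb C^3$,

$$
\mathcal L(p)=-\mathcal A+\mathcal J-\zeta[n,\cdot\,]+f_0\mathcal B+\kappa_1\mathcal D[a^\dagger].
$$

Here $\mathcal A$ is diagonal, with entries $E_{jk}=j(j-1)+k(k-1)$. The map $\mathcal J\rho=2a^2\rho a^{\dagger2}$ shifts the site $(j,k)$ to $(j-2,k-2)$ with weight

$$
2q^4\sqrt{j(j-1)k(k-1)}\le q^4E_{jk}.
$$

The other terms are bounded relative to $(1+\mathcal A)^{1/2}$. A Neumann series therefore gives $\|(\lambda-\mathcal L)^{-1}\|\le C/|\lambda|$ for large $|\lambda|$ with $\operatorname{Re}\lambda\ge0$.

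It follows that $\mathcal L(p)$ is a holomorphic family of generators of analytic semigroups, with the domain of $\mathcal A$ and compact resolvent [16]. Its spectrum lies in a sector, locally uniformly in $p$, and its range lies in $\mathcal E$. For physical parameters, the solutions are limits of those of Fock-truncated master equations, which obey the same estimates. They preserve positivity and contract the trace norm, and all their moments are finite.

*Stationary state.* We show that for physical parameters the spectrum of $\mathcal L|_{\mathcal E}$ lies in $\operatorname{Re}\lambda<0$. Contractivity excludes $\operatorname{Re}\lambda>0$. An eigenvalue on the imaginary axis would give a traceless Hermitian $Y\ne0$ with $e^{t\mathcal L}Y=Y$ for some $t>0$. The images of its positive and negative parts would then have orthogonal supports. It thus suffices to show that $e^{t\mathcal L}|\phi\rangle\langle\phi|$ has trivial kernel when $\phi\neq0$ has exponentially decaying components.

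Let $\psi$ be in this kernel, and let $G$ generate the evolution between jumps. All terms of the quantum-jump expansion are positive, so each vanishes on $\psi$. Sending the jump times to zero shows that $e^{tG^\dagger}\psi$ is orthogonal to every product of $a^\dagger$ and $a^2$ applied to $\phi$. Since $[a^2,a^\dagger]=2a$, the closed span of these vectors contains all $W(\beta)\phi$ and is the whole space. Analytic semigroups are injective, so $\psi=0$.

Hence all states converge to the unique stationary state

$$
\rho_\infty=|0\rangle\langle0|-(\mathcal L|_{\mathcal E})^{-1}\mathcal L\big(|0\rangle\langle0|\big), \tag{A1}
$$

which lies in every $\mathcal H_q$. This formula is holomorphic in $p$ wherever $\mathcal L(p)|_{\mathcal E}$ is invertible.

*Stability by linearization.* Let $\mathcal M$ generate an analytic semigroup and have spectral bound less than $-\Lambda<0$. Let $\mathcal N$ be locally Lipschitz from the domain of $(-\mathcal M)^\theta$, $\theta<1$, to the ambient space, with $\|\mathcal N(Y)\|=o(\|(-\mathcal M)^\theta Y\|)$. Then small solutions of $\dot Y=\mathcal MY+\mathcal N(Y)$ obey Eq. (7) in the norm of that domain (Ref. [17], Theorem 5.1.1).

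We take $\theta=3/4$ and $\|Y\|_*=\|(1-\mathcal L)^{3/4}Y\|$. This norm controls $\|\mathcal BY\|$, and the bounded perturbation due to $\ell$ replaces it by an equivalent norm. The hypotheses therefore hold for Eq. (5).

## APPENDIX B: COUPLING OF THE DRIVING TO EVERY RELAXATION MODE

Let $\Sigma=\{(p,\lambda)\in\mathbb C^4:\lambda\in\operatorname{spec}\mathcal L(p)|_{\mathcal E}\}$. Near a point $p$ with no eigenvalue on the line $\operatorname{Re}\lambda=-R$, the eigenvalues to the right of this line are those of a finite holomorphic matrix [16]. Thus $\Sigma$ is an analytic hypersurface. In this region, each irreducible component is the zero set of a monic factor of the characteristic polynomial [18].

We prove that $\Sigma$ is irreducible. The analogous property of the quartic oscillator was discovered by Bender and Wu and proved, by other methods, by Eremenko and Gabrielov [19].

*Step 1: the triangular case.* For $\kappa_1=f_0=0$ we have $\mathcal L=d+\mathcal J$, where $d$ is diagonal with entries

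$$
d_{jk}(\zeta)=-E_{jk}-\zeta(j-k).
$$

Away from these values, the shift $\mathcal J(\lambda-d)^{-1}$ has weights below $q^2$ at all but finitely many sites, so its Neumann series converges. Scaling $\mathcal J$ continuously to zero shows that the $d_{jk}$ are the eigenvalues, with multiplicity. On $\mathcal E$ the site $(0,0)$ is omitted.

The $d_{jk}$ are distinct along each chain of sites connected by $\mathcal J$. Each site therefore has a right eigenvector supported on the sites $(j-2r,k-2r)$, $r\ge0$, and a dual left eigenvector supported on the sites $(j+2r,k+2r)$. At $p_0=(0,i,0)$ all eigenvalues on $\mathcal E$ are simple. Hence exactly one component $\mathcal C_{jk}$ of $\Sigma$ passes through $(p_0,d_{jk}(i))$.

*Step 2: every component is one of the $\mathcal C_{jk}$.* We must exclude eigenvalues that escape to infinity as $p\to p_0$. Take $p=p_0$ and $\operatorname{Re}\lambda=-R$, with $R$ a large odd integer. Since $E_{jk}$ is even, $|\lambda-d_{jk}|\ge|E_{jk}-R|\ge1$.

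The weights of $\mathcal J(\lambda-d)^{-1}$ are then at most $q^2(R+1)$. They are at most $q^2$ when $E_{jk}\ge R/(1-q^2)$, a condition that fails at only $O(\sqrt R)$ sites of each chain. The $r$th power of this shift thus has norm at most $q^{2r}(R+1)^{C\sqrt R}$. Summing the series gives

$$
\|(1+\mathcal A)(\lambda-\mathcal L(p_0))^{-1}\|\le e^{C'\sqrt R\ln R}. \tag{B1}
$$

Suppose that a component $\mathcal C$ has no point above $p_0$. Choose $p_1$ above which it has a point, and set $p(z)=p_0+z(p_1-p_0)$. By Eq. (B1), no eigenvalue lies on the line $\operatorname{Re}\lambda=-R$ for

$$
|z|\le z_R=e^{-C''\sqrt R\ln R}.
$$

By continuity of the roots, $\mathcal C$ has no point to the right of that line for these $z$. Hence the function

$$
U(z)=\max\{\operatorname{Re}\lambda:(p(z),\lambda)\in\mathcal C\},\qquad\max\emptyset=-\infty,
$$

satisfies $U\le-R$ on $|z|\le z_R$, while $U(1)>-\infty$.

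The largest real part of the roots of a monic polynomial with holomorphic coefficients is subharmonic. This is Vesentini's theorem [20], applied to the exponential of the companion matrix. So $\max(U,-M)$ is subharmonic for every $M$, and so is its decreasing limit $U$. The maximum of $U$ on $|z|=r$ is then convex in $\ln r$ [20], and is therefore at least $-C_1-C_2\ln(1/r)$ for $r\le1$. At $r=z_R$ this gives

$$
R\le C_1+C_2C''\sqrt R\ln R,
$$

which is false for large $R$.

*Step 3: the $\mathcal C_{jk}$ coincide.* Call two sites neighbors if they differ by one unit in one index. We have

$$
d_{j+1,k}-d_{jk}=-\zeta-2j,\qquad d_{j,k+1}-d_{jk}=\zeta-2k .
$$

We use three kinds of eigenvalue crossings:

- at $\zeta=-2j$ with $j\ge1$, between $(j,k)$ and $(j+1,k)$;
- at $\zeta=2k$ with $k\ge1$, between $(j,k)$ and $(j,k+1)$;
- at $\zeta=0$ and $\lambda=-2$, between $(0,2)$ and $(1,2)$, and between $(2,0)$ and $(2,1)$.

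These links connect all sites other than $(0,0)$. Further sites may share the eigenvalue at a crossing, but in each case the degenerate neighbors form *disjoint* pairs.

Fix a crossing $(\zeta_c,\lambda_c)$, put $\kappa_1=0$, and write $\sigma=\zeta-\zeta_c$ and $x=\lambda-\lambda_c$. By Step 1, $\lambda_c$ is semisimple. The lowest homogeneous part in $(x,\sigma,f_0)$ of the local characteristic polynomial is therefore $\det(x-K)$, where $K$ is the matrix of first-order degenerate perturbation theory. When $\lambda_c=0$, restricting to $\mathcal E$ removes the factor $x$ of the site $(0,0)$.

The diagonal entries of $K$ are $-\sigma(j-k)$, and its other entries come from $f_0\mathcal B$. By the supports of the eigenvectors, each of the latter either joins neighbors or lowers $j+k$ by at least 3. Consider a cycle in the expansion of the determinant. Two raising steps cannot be consecutive, because the pairs are disjoint. Since the total change of $j+k$ is zero, the only nontrivial cycles are transpositions within a pair.

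The determinant thus factorizes. With $m=j-k$, the pair $(j,k),(j+1,k)$ contributes

$$
(x+m\sigma)\big(x+(m+1)\sigma\big)+(j+1)f_0^2 , \tag{B2}
$$

and pairs of the other orientation are analogous. This quadratic form has rank three and is irreducible.

Lowest homogeneous parts multiply. So (B2) divides the lowest part of the monic factor $F_{\mathcal C}$ belonging to a single component $\mathcal C$. The order of vanishing of each such factor is at most its degree in $x$. Equality holds for their product, and hence for each factor.

At $f_0=0$, $F_{\mathcal C}$ is a product of linear forms $x+m'\sigma$, so it agrees there with its lowest part. It is therefore divisible by $(x+m\sigma)(x+(m+1)\sigma)$. The component $\mathcal C$ then contains open pieces of the two lines $\lambda=d_{jk}(\zeta)$ and $\lambda=d_{j+1,k}(\zeta)$, and by analyticity the whole lines. Thus $\mathcal C_{jk}=\mathcal C_{j+1,k}$. The same holds for every link, so $\Sigma$ is irreducible.

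*Step 4: one coupled mode suffices.* Let $\Sigma^\circ\subset\Sigma$ be the set where $\lambda$ is algebraically simple and $\mathcal L(p)|_{\mathcal E}$ is invertible. It contains the continuation of $d_{10}$ to $p=(\kappa_1,i,0)$ for small $\kappa_1>0$. Its complement is thus a proper analytic subset of the irreducible set $\Sigma$, so $\Sigma^\circ$ is a connected manifold [18]. With $\Pi_\lambda$ the eigenprojection, the function

$$
h(p,\lambda)=\Pi_\lambda\mathcal B\rho_\infty(p)
$$

is holomorphic on $\Sigma^\circ$.

Let $\kappa_1\to0^+$ along this branch. The state $\rho_\infty$ lies in the range of a rank-two spectral projection, which tends to the span of $|0\rangle\langle0|$ and $|1\rangle\langle1|$. Stationarity of the parity gives $\sum_j(-1)^j(j+1)(\rho_\infty)_{jj}=0$. Hence $\rho_\infty\to\frac23|0\rangle\langle0|+\frac13|1\rangle\langle1|$ in every $\mathcal H_q$, the limit found in Ref. [2]. The left eigenvector of the site $(1,0)$, applied to $\mathcal B\rho_\infty$, tends to $\frac23-\frac13\neq0$. So $h$ is not identically zero.

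Now fix physical parameters and an integer $\Lambda$. Choose $R>\Lambda$ and a complex ball around these parameters on which $\Pi$ and $\rho_\infty$ are holomorphic. The sets $\Sigma\setminus\Sigma^\circ$ and $\{h=0\}$ have complex dimension at most two, so their projections cannot cover the ball. At some point of the ball, all slow eigenvalues are therefore simple and have $h\ne0$. By the Vandermonde formula, the determinant of the vectors $\mathcal L^k\Pi\mathcal B\rho_\infty$, $0\le k<\operatorname{rank}\Pi$, is nonzero there.

This determinant is holomorphic, so it vanishes only on a null set of the physical parameters in the ball. A countable union over balls, over $\Lambda$, and over a sequence $q\to1$ proves Eq. (6) almost everywhere.

## APPENDIX C: THRESHOLD FOR A MIXTURE OF COHERENT STATES

For $\varphi(\beta)=\langle\beta|O|\beta\rangle$, normal ordering gives $\langle\beta|\mathcal L^\dagger O|\beta\rangle=\mathcal G\varphi$, with

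$$
\mathcal G=2\kappa_1\partial_\beta\partial_{\beta^*}+\Big\{\big[f_0+(\kappa_1-i\Delta-2\kappa_2|\beta|^2)\beta\big]\partial_\beta-\kappa_2\beta^2\partial_\beta^2+\text{c.c.}\Big\}.
$$

In the coordinates $\beta=\sqrt Ie^{i\theta}$, this reads

$$
\mathcal G=2I(\kappa_1-\kappa_2I)\partial_I^2+\frac{\kappa_1+\kappa_2I}{2I}\partial_\theta^2+b_I\partial_I-\Big(\Delta+\frac{f_0\sin\theta}{\sqrt I}\Big)\partial_\theta ,
$$

where $b_I=2\kappa_1(I+1)-4\kappa_2I^2+2f_0\sqrt I\cos\theta$. The operator is elliptic in the interior of the disc $\mathbb D=\{|\beta|\le r_c\}$. On the rim the radial diffusion vanishes, and

$$
b_I=2r_c(f_0\cos\theta-f_c). \tag{C1}
$$

*Sufficiency.* Let $|f_0|\le f_c$. If a real $C^2$ function $\varphi$ attains its maximum over $\mathbb D$ at a point, then $\mathcal G\varphi\le0$ there. In the interior this follows from ellipticity. On the rim it follows from $\partial_\theta\varphi=0$, $\partial_\theta^2\varphi\le0$, $\partial_I\varphi\ge0$ and $b_I\le0$.

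The range of $\mathcal G$ is thus disjoint from the open cone of strictly positive continuous functions on $\mathbb D$. The Hahn–Banach theorem gives a probability measure $\mu$ on $\mathbb D$ such that

$$
\int\mathcal G\varphi\,d\mu=0\quad\text{for all }\varphi\in C^2 . \tag{C2}
$$

Taking $O=|j\rangle\langle k|$ shows that $\int|\beta\rangle\langle\beta|\,d\mu$ is stationary. By uniqueness it equals $\rho_\infty$.

*Moments.* For any parameters, let $M_k=\langle a^{\dagger k}a^k\rangle_\infty$. Computing $\mathcal GI^k$ gives the stationarity condition

$$
2\kappa_2M_{k+1}+[\kappa_2(k-1)-\kappa_1]M_k=\kappa_1kM_{k-1}+f_0\operatorname{Re}\langle a^{\dagger k-1}a^k\rangle_\infty .
$$

The last term is at most $|f_0|(M_{k-1}+M_k)/2$. Dropping $M_{k+1}\ge0$, we obtain $M_k\le(r_c^2+O(1/k))M_{k-1}$, and hence

$$
\limsup_k M_k^{1/k}\le r_c^2 . \tag{C3}
$$

*Necessity.* Suppose that Eq. (9) holds. By Eq. (C3), the support $S$ of $\mu$ lies in $\mathbb D$. Stationarity gives Eq. (C2) for polynomials, and by density for all $C^2$ functions. We use a barrier argument of Hopf type, based on the following property:

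(P) If the restriction to $S$ of a smooth function $g$ has a local maximum at $\beta_0\in S$, then $\mathcal Gg(\beta_0)\le0$.

To prove it, suppose $\mathcal Gg(\beta_0)>0$, and put $g_1=g-g(\beta_0)-|\beta-\beta_0|^4+\varepsilon$. Choose a small ball around $\beta_0$ on which $\mathcal Gg_1>0$. For small $\varepsilon>0$, we have $g_1<0$ on the part of $S$ in the outer half of the ball. Let $\varphi$ be $\max(g_1,0)^3$, smoothly cut off in that outer half. The second-order part of $\mathcal G$ is nonnegative on $\mathbb D$, so $\mathcal G\varphi\ge0$ on $S$, with strict inequality near $\beta_0$. This contradicts Eq. (C2).

Now let $|f_0|>f_c$. We apply (P) three times.

1. With $g=I$, it shows that $S$ avoids the nonempty arc of the rim on which $b_I>0$. Being closed, $S$ also misses some interior points.
2. Suppose that $S$ meets the interior. Then there is a point $\beta_1\notin S$ that has a nearest point $\beta_0\in S$ in the interior. For large $k$, ellipticity shows that $g=e^{-k|\beta-\beta_1|^2}$ violates (P) at $\beta_0$.
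3. Hence $S$ is a proper closed subset of the rim. At an endpoint of a complementary arc, one of $g=e^{\pm k\theta}$ violates (P) for large $k$, because the angular diffusion is positive.

So $S$ is empty, which is a contradiction.

*Gaussian mixtures.* We also need the following fact: if $\rho_\infty=\int\sigma\,d\nu(\sigma)$ is a mixture of Gaussian states, then $\nu$-almost every $\sigma$ is coherent. For real $y$, Eq. (C3) gives

$$
\langle e^{y(a+a^\dagger)}\rangle_\infty\le e^{y^2/2}\Big(\sum_k\frac{|y|^k\sqrt{M_k}}{k!}\Big)^2\le Ce^{y^2/2+C|y|}.
$$

Let $v_\sigma$ be the variance of $a+a^\dagger$ in $\sigma$. Averaging over $\pm y$ yields $\int e^{(v_\sigma-1)y^2/2}d\nu\le Ce^{C|y|}$ for all $y$. Hence $v_\sigma\le1$ almost surely. The same holds for the conjugate quadrature, and the uncertainty relation then forces $\sigma$ to be coherent.

In particular, $\rho_\infty$ is never Gaussian. It would otherwise be a coherent state $|\beta_0\rangle$. But $\mathcal G|\beta-\beta_0|^2=2\kappa_1\ne0$ at $\beta=\beta_0$, contrary to stationarity.

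## APPENDIX D: SHORT-TIME DYNAMICS UNDER AN ARBITRARY DRIVING

*Uniform moment bounds.* Averages now refer to $\tilde\rho$. Put $N=\langle n\rangle$, $F=\langle a^{\dagger2}a^2\rangle$, $Z=n-\frac12$, and $X=\frac12(ae^{-i\arg\alpha}+\text{h.c.})$. Equation (3) gives

$$
\dot N=2\kappa_1(N+1)-4\kappa_2\langle Q\rangle,
$$

$$
Q=|\alpha|^2(Z+2X^2)+\tfrac32|\alpha|\{Z,X\}+Z^2-\tfrac14 .
$$

We complete the square in two ways:

$$
\begin{aligned}
Q+\tfrac14&=\big(Z+\tfrac32|\alpha|X\big)^2+|\alpha|^2\big(Z-\tfrac14X^2\big)\\
&=\tfrac9{10}\big(Z+\tfrac53|\alpha|X\big)^2+\tfrac1{10}Z^2+|\alpha|^2\big(Z-\tfrac12X^2\big).
\end{aligned}
$$

Since $X^2\le n+\frac12$ and $\langle Z^2\rangle\ge F$, we obtain, with $c$ as in Eq. (12),

$$
\dot N\le2\kappa_1(N+c)-\kappa_2|\alpha|^2\big(3N-\tfrac52\big), \tag{D1}
$$

$$
\dot N\le2\kappa_1(N+c)-\kappa_2|\alpha|^2(2N-3)-\tfrac25\kappa_2F . \tag{D2}
$$

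The last term of Eq. (D1) is nonpositive when $N\ge5/6$. For every driving, therefore,

$$
N(t)+c\le\big[\max(N(0),\tfrac56)+c\big]e^{2\kappa_1t}. \tag{D3}
$$

For a coherent initial state we take $\alpha(0)=\alpha_0$, so that $N(0)=0$. The quantity $\langle n\rangle-|\langle a\rangle|^2$ is the same in both frames and is at most $N$. Up to a constant it is a sum of two variances, so it is lower semicontinuous in trace norm. This proves Eq. (12).

*Comparison with a Gaussian evolution.* Let $\tilde\rho_G$ solve Eq. (3) with $\mathcal D[2\alpha a+a^2]$ replaced by $\mathcal D[2\alpha a]$, from the same initial state. This evolution preserves Gaussian states. Its photon number also obeys Eq. (D3), since $Q$ reduces to $|\alpha|^2(Z+2X^2)$.

Let $\chi(\xi,t)=\langle W(\xi)\rangle_t$, and let $\chi_G$ be its analogue for $\tilde\rho_G$. We claim that, for $t\le1$,

$$
|\chi(\xi,t)-\chi_G(\xi,t)|\le C\sqrt t . \tag{D4}
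$$

Here and below, $C$ depends on $\xi$, $N(0)$, $\kappa_1$ and $\kappa_2$, but not on the driving.

Define $\xi_s$ for $s\le t$ by $\xi_t=\xi$ and

$$
\frac{d\xi_s}{ds}=(4\kappa_2|\alpha|^2-\kappa_1-i\Delta)\xi_s-2\kappa_2\alpha^2\xi_s^* , \tag{D5}
$$

and set

$$
\gamma_s=\exp\Big[-\int_s^t(\kappa_1+4\kappa_2|\alpha|^2)|\xi_{s'}|^2ds'\Big]\le1 .
$$

These are the characteristics of the Gaussian evolution, so $\chi_G(\xi,t)=\gamma_0\chi(\xi_0,0)$. Differentiating $\gamma_s\chi(\xi_s,s)$ gives

$$
\chi(\xi,t)-\chi_G(\xi,t)=\kappa_2\int_0^t\gamma_s\langle\mathcal R^\dagger W(\xi_s)\rangle_s\,ds, \tag{D6}
$$

where $\mathcal R=\mathcal D[2\alpha a+a^2]-\mathcal D[2\alpha a]$. Equation (D5) also implies

$$
|\xi_s|\le|\xi|e^{\kappa_1t}w(s),\qquad w(s)=\exp\Big[-2\kappa_2\int_s^t|\alpha|^2ds'\Big].
$$

With $W=W(\xi)$, the operator $\mathcal R^\dagger W$ is the sum of

$$
-(2\alpha^*a^\dagger+a^{\dagger2})\,W\,(2\xi a+\xi^2)-2\alpha\xi\,a^\dagger W(a^\dagger+\xi^*)
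$$

and the adjoint of this expression at $-\xi$. By the Cauchy–Schwarz inequality and Eq. (D3), the integrand of Eq. (D6) is at most $Cw(|\alpha|+\sqrt F)$ in modulus.

Since $\dot w=2\kappa_2|\alpha|^2w$, we have $\kappa_2\int_0^t|\alpha|^2w\,ds\le\frac12$. Equation (D2) gives

$$
\frac{d(wN)}{ds}\le w\big[2\kappa_1(N+c)+3\kappa_2|\alpha|^2-\tfrac25\kappa_2F\big],
$$

so $\int_0^twF\,ds\le C$ as well. As $w\le1$, the Cauchy–Schwarz inequality in time yields $\int_0^tw(|\alpha|+\sqrt F)\,ds\le C\sqrt t$. This proves Eq. (D4).

*Proof of Eq. (11).* Suppose that random drivings of durations $\tau_k\to0$ take a coherent state to states converging to $\rho_\infty$. For each realization, $W(\alpha)\tilde\rho_GW^\dagger(\alpha)$ is Gaussian, with a covariance in a fixed compact set. Let $\nu_k$ be the law of its mean and covariance at time $\tau_k$.

By Eq. (D4), the characteristic functions of these Gaussian mixtures converge pointwise to that of $\rho_\infty$. Their Wigner functions are probability densities, and form a tight family by Lévy's continuity theorem. The covariances are bounded, so the $\nu_k$ are tight too. A weak limit $\nu$ represents $\rho_\infty$ as a mixture of Gaussian states.

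By Appendix C this is a mixture of coherent states, so $|f_0|\le f_c$. The converse is Eq. (10). For deterministic drivings, the $\nu_k$ and hence $\nu$ are point masses. Then $\rho_\infty$ would be Gaussian, which Appendix C excludes. Thus $\tau_{\rm det}>0$.

*Proof of Result 2(iii).* We reset the oscillator by a fast rotation of the displaced frame, a device used in Ref. [21] for Kerr oscillators. Start from $\alpha=0$, kick to $\alpha=A$, and follow $\alpha(t)=Ae^{i\Omega t}$ for a time $\tau$.

As $\Omega\to\infty$, the last term of the linear equation (D5) averages to zero. Letting then $A\to\infty$ gives $\xi_0\to0$ and $\gamma_0\to e^{-|\xi|^2/2}$. These limits do not involve the initial state. By Eq. (D4), we can therefore choose $\tau_k\to0$, $A_k$ and $\Omega_k$ such that $\chi(\xi,\tau_k)\to e^{-|\xi|^2/2}$ for every initial state. Dominated convergence gives

$$
\langle0|\tilde\rho(\tau_k)|0\rangle=\frac1\pi\int\chi(\xi,\tau_k)\,e^{-|\xi|^2/2}\,d^2\xi\longrightarrow1 .
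$$

So $\tilde\rho(\tau_k)$ tends to the vacuum in trace norm. A final kick to $\alpha=\beta$, with $\beta$ drawn from $\mu$, completes the protocol.
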